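\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A short proof of the lower bounds for piercing and coloring boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
For every $d\geq 3$, Tomon constructed families of $n$ axis-parallel boxes in $\mathbb{R}^d$ with clique number $O_d(L)$ and independence number $O_d(n/L^{d-1})$, where $L=\log n/\log\log n$. They show that the piercing number $\tau$ and the independence number $\nu$ of a family of boxes can satisfy
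$$\tau\geq \Omega_d(\nu)\cdot\left(\frac{\log \nu}{\log\log \nu}\right)^{d-2},$$
and they are nearly optimal for the corresponding Ramsey and coloring problems as well.

We give a short proof of this theorem in every dimension, using random translates of a single configuration of disjoint boxes. One first moment estimate shows that the translates overlap little, and both the clique bound and the independence bound follow from this fact. No containers, enumeration of independent sets, or concentration inequalities are needed. As a by-product, the family can be found deterministically in polynomial time.
\end{abstract}

\section{Introduction}

For axis-parallel boxes in $\mathbb{R}^d$, divide-and-conquer arguments bound the piercing number in terms of the independence number, and the chromatic number in terms of the clique number, at the price of one logarithmic factor for each dimension beyond the second. Tomon \cite{T22} proved that this price is essentially unavoidable. He took a random subfamily of a highly structured family of boxes, and most of the work lies in showing that all independent sets shrink simultaneously under the sampling. In this paper, we prove his theorem with a different family, for which this step is not needed: the independence number is bounded by counting lattice points in a cube.

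We first recall the three applications. Boxes are closed and axis-parallel. Families may have repeated members, which can always be made distinct by slight enlargements. Logarithms are natural, implied constants may depend on $d$, and for $x\geq 3$ we write
$$L(x)=\frac{\log x}{\log\log x}.$$

\subsection{Piercing number}

The \emph{piercing number} $\tau$ of a family is the least number of points needed to meet all of its members, and the \emph{independence number} $\nu$ is the size of a largest pairwise disjoint subfamily. Gy\'arf\'as and Lehel \cite{GyL85} asked whether $\tau=O(\nu)$ holds for rectangles. Following bounds of K\'arolyi \cite{K91}, of Correa, Feuilloley, P\'erez-Lantero, and Soto \cite{CFPS15}, and of Rao, Eom, and Kim \cite{REK26}, a positive answer was recently given by Zerbib \cite{Z26}. With K\'arolyi's induction on the dimension, this yields $\tau=O(\nu(\log\nu)^{d-2})$ for boxes in $\mathbb{R}^d$ with $\nu\geq 2$. The best known lower bound is the following.

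\begin{theorem}[Tomon \cite{T22}]\label{thm:piercing}
For all integers $d\geq 3$ and $k\geq 3$, some family of boxes in $\mathbb{R}^d$ satisfies $\nu\leq k$ and $\tau=\Omega(kL(k)^{d-2})$.
\end{theorem}

\subsection{Ramsey number}

The \emph{intersection graph} $G$ of a family has a vertex for each member and an edge for each intersecting pair. We write $\omega(G)$, $\alpha(G)$, and $\chi(G)$ for its clique, independence, and chromatic numbers, so $\alpha(G)=\nu$. By a result of Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik \cite{LMPT94}, any $n$ boxes in $\mathbb{R}^d$ satisfy $\max\{\omega(G),\alpha(G)\}=\Omega(n^{1/2}(\log n)^{-(d-1)/2})$. As $n\leq \tau\cdot\omega(G)$, the above upper bound on $\tau$ improves $d-1$ to $d-2$. This exponent is optimal.

\begin{theorem}[Tomon \cite{T22}]\label{thm:Ramsey}
For all integers $d\geq 3$ and $n\geq 3$, some intersection graph $G$ of $n$ boxes in $\mathbb{R}^d$ satisfies
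$$\max\{\omega(G),\alpha(G)\}=O\big(n^{1/2}L(n)^{-(d-2)/2}\big).$$
\end{theorem}

\subsection{Coloring number}

Rectangles with clique number $\omega\geq 2$ can be colored with $O(\omega^2)$ colors, as shown by Asplund and Gr\"unbaum \cite{AG60}, and even with $O(\omega\log\omega)$ colors, as shown by Chalermsook and Walczak \cite{CW21}. Burling \cite{B65} proved that no function of $\omega$ suffices in $\mathbb{R}^3$. For $n$ boxes in $\mathbb{R}^d$, one has $\chi(G)=O(\omega(\log\omega)(\log n)^{d-2})$, see \cite{T22}, and again the exponent $d-2$ cannot be lowered.

\begin{theorem}[Tomon \cite{T22}]\label{thm:coloring}
Let $d\geq 3$, $n\geq 3$ and $\varepsilon>0$. Whenever $L(n)\leq \omega\leq n^{1-\varepsilon}$, some intersection graph $G$ of $n$ boxes in $\mathbb{R}^d$ satisfies $\omega(G)\leq\omega$ and $\chi(G)=\Omega_{\varepsilon}(\omega L(n)^{d-2})$.
\end{theorem}

\section{The main theorem}

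All three results are consequences of the next statement, which is Theorem 2.1 of \cite{T22}, with the constant in the clique bound equal to $1$.

\begin{theorem}\label{thm:main}
For every $d\geq 3$ there is a constant $c>0$ such that for every $n\geq 3$, some intersection graph $G$ of $n$ boxes in $\mathbb{R}^d$ satisfies
$$\omega(G)\leq L(n)\qquad\text{and}\qquad \alpha(G)\leq \frac{cn}{L(n)^{d-1}}.$$
\end{theorem}

The proof in \cite{T22} samples from all $s$-adic boxes of a given volume, and it controls independent sets by a supersaturation lemma and the container method. The simplest earlier proof for all $d$ that we know of is a variant due to Pach and Tardos \cite[Section 5]{T22}. It decomposes the intersection graph into complete bipartite graphs, uses the decomposition to count the maximal independent sets, and then takes a union bound over these sets with the help of Chernoff's inequality. Cliques are handled by a separate first moment estimate. Of these steps, we keep only the last one (Lemma \ref{lemma:translates}; compare \cite[Claim 3.6]{T22}). We also keep the idea of using shapes of equal volume whose proportions are powers of a polylogarithmic base.

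Our other source is a recent paper of Tomon \cite{T26}, whose constructions are credited there to ChatGPT Astra. It gives explicit triangle-free intersection graphs of $n$ boxes in $\mathbb{R}^3$ with independence number $O(n/L(n))$, from which the case $d=3$ of Theorem \ref{thm:main} follows by repeating boxes. Its extension to higher dimensions needs $\mathbb{R}^{6h-3}$ to gain $h$ logarithmic factors, so it does not give the theorem for any $d\geq 4$. The vertices of the three-dimensional construction are pairs consisting of a grid point and a type. The independence number is shown to be about the number of grid points, using the fact that a dense subset of a grid contains two points whose difference has a prescribed sign pattern. We borrow this scheme. What is new here is the configuration of boxes, together with Lemma \ref{lemma:pair}, which makes the scheme work for a sparse set of points with no grid structure.

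For completeness, we include the deductions of the three applications, following \cite{T22}. In each of them we may assume that $k$ or $n$ is large, as pairwise disjoint boxes settle the remaining cases. Note that $L(x)$ is increasing for $x\geq 16$.

\begin{proof}[Proof of Theorem \ref{thm:piercing}]
Apply Theorem \ref{thm:main} with $n=\lfloor kL(k)^{d-1}/c\rfloor$. Since $k\leq n\leq k^2$, we have $L(k)\leq L(n)\leq 2L(k)$. Thus $\nu\leq k$ and $\tau\geq n/L(n)=\Omega(kL(k)^{d-2})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Ramsey} and \ref{thm:coloring}]
For a positive integer $q\leq n/3$, apply Theorem \ref{thm:main} with $n_0=\lceil n/q\rceil$, repeat each box $q$ times, and keep $n$ of the resulting boxes. Their intersection graph $G$ satisfies
$$\omega(G)\leq qL(n_0)\qquad\text{and}\qquad \alpha(G)\leq \frac{2cn}{qL(n_0)^{d-1}}.$$
If $q=\lceil n^{1/2}L(n)^{-d/2}\rceil$, then $L(n_0)=\Theta(L(n))$, and we get Theorem \ref{thm:Ramsey}. If $q=\lfloor\omega/L(n)\rfloor$, then $n^{\varepsilon}\leq n_0\leq n$, so $\varepsilon L(n)\leq L(n_0)\leq L(n)$. In this case $\omega(G)\leq\omega$ and $\chi(G)\geq n/\alpha(G)=\Omega_{\varepsilon}(\omega L(n)^{d-2})$, which is Theorem \ref{thm:coloring}.
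\end{proof}

\section{The construction}

We now prove Theorem \ref{thm:main}. Write $[M]=\{1,\dots,M\}$, and let $[\bx,\by]$ denote the box with lower corner $\bx$ and upper corner $\by$. Let $k$ be an integer that is large in terms of $d$, and define the integers
$$s=k^{3d},\qquad M=s^{d(k+1)},\qquad m=\frac{M^{d-1}}{k^d},\qquad r=4d^3k.$$
The value of $r$ is chosen so that
\begin{equation}\label{eq:r}
(2M)^d=2^dk^{3d^3(k+1)}<k^r.
\end{equation}

Let $T$ be the set of vectors in $\{1,s^d,s^{2d},\dots\}^d$ whose coordinates have product $s^{dk}$, so that $|T|=\binom{k+d-1}{d-1}=\Theta(k^{d-1})$. Our basic configuration consists of the boxes
$$B_{\bt}=[\bt,s\bt],\qquad \bt\in T.$$
Distinct $\bt,\bu\in T$ have the same product of coordinates, hence
\begin{equation}\label{eq:gap}
\bu(\ell)\geq s^d\,\bt(\ell)\quad\text{for some }\ell\in[d].
\end{equation}
In particular, the boxes $B_{\bt}$ are pairwise disjoint. Their lattice points all lie in the set
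$$H=\{\bz\in[M]^d:\ \bz(1)\cdots\bz(d)\leq M\}.$$
Summing over the first $d-1$ coordinates and using $\log M=O(k\log k)$, we get
$$|H|\leq M\left(1+\frac12+\dots+\frac1M\right)^{d-1}\leq Mk^d=\frac{M^d}{m}.$$

We begin by placing $m$ translates of $H$ with little overlap. Random translates are a classical tool for such purposes, see e.g.\ \cite{ER62}.

\begin{lemma}\label{lemma:translates}
There are $\bx_1,\dots,\bx_m\in[M]^d$ such that every point lies in $\bx_i+H$ for fewer than $r$ indices $i$.
\end{lemma}

\begin{proof}
Choose the $\bx_i$ independently and uniformly. Only the points of $[2M]^d$ can be covered, and each of them lies in $\bx_i+H$ with probability at most $|H|/M^d\leq 1/m$. Since $r!\geq (r/e)^r\geq k^r$, inequality (\ref{eq:r}) shows that the expected number of points covered at least $r$ times is at most
\[(2M)^d\binom{m}{r}m^{-r}\leq\frac{(2M)^d}{r!}<1.\qedhere\]
\end{proof}

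Fix any such points; there are no further random choices. Let $\mathcal{B}$ be the family of the $m|T|$ boxes
$$\bx_i+B_{\bt},\qquad (i,\bt)\in[m]\times T,$$
and let $G$ be its intersection graph, with vertex set $[m]\times T$.

\begin{claim}\label{claim:clique}
$\omega(G)<r$.
\end{claim}

\begin{proof}
The boxes of a clique share a lattice point $\bz$, namely the coordinatewise maximum of their lower corners. For each $i$, at most one of the boxes $\bx_i+B_{\bt}$ contains $\bz$, and none does unless $\bz\in\bx_i+H$.
\end{proof}

Next, we show that an independent set rarely takes two boxes from the same translate. The reason is that $B_{\bt}$ contains $q\bt$ for all $1\leq q\leq s$, so $\bx_i+B_{\bu}$ meets $\bx_j+B_{\bt}$ whenever $\bx_j-\bx_i$ is roughly one of the multiples $q(\bu-\bt)$. A set that avoids all these differences has many disjoint translates, and therefore it is small. This is the pigeonhole argument familiar from Blichfeldt's theorem and from Poincar\'e recurrence.

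\begin{lemma}\label{lemma:pair}
Let $I$ be an independent set of $G$, let $\bt,\bu\in T$ be distinct, and let $J$ be the set of indices $i$ such that both $(i,\bt)$ and $(i,\bu)$ belong to $I$. Then $|J|\leq 2\cdot 4^d\, rM^{d-1}/s$.
\end{lemma}

\begin{proof}
Take $\ell$ as in (\ref{eq:gap}), and let $\bw$ be $\bt$ with its $\ell$-th coordinate multiplied by $s^d$. Then $\bw\leq\bt+\bu$ coordinatewise, and $C=[\bw(1)]\times\dots\times[\bw(d)]$ is a subset of $H$ of size $M$. By Lemma \ref{lemma:translates}, the set
$$Z=\bigcup_{i\in J}(\bx_i+C)$$
has at least $|J|M/r$ elements.

We claim that the translates $Z+a(\bu-\bt)$, where $a\in[s]$ is odd, are pairwise disjoint. If two of them meet, then there are $i,j\in J$, $\by,\bz\in C$, and an integer $2\leq q\leq s-1$ such that $\bx_i+\by+q(\bu-\bt)=\bx_j+\bz$, that is,
$$(\bx_i+q\bu)-(\bx_j+q\bt)=\bz-\by\in[-\bw,\bw]\subset[-\bt-\bu,\bt+\bu].$$
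Hence the boxes $\bx_i+q\bu+[-\bu,\bu]$ and $\bx_j+q\bt+[-\bt,\bt]$ intersect. They are contained in $\bx_i+B_{\bu}$ and $\bx_j+B_{\bt}$, respectively. This is impossible, as $(i,\bu)$ and $(j,\bt)$ are distinct elements of $I$.

There are at least $s/2$ of these translates. All of them lie in $(-M,3M]^d\cap\mathbb{Z}^d$, because $Z\subset[2M]^d$ and $a\bt,a\bu\in[M]^d$. Therefore,
\[\frac{s}{2}\cdot\frac{|J|M}{r}\leq(4M)^d.\qedhere\]
\end{proof}

\begin{claim}\label{claim:independent}
$\alpha(G)\leq 2m$.
\end{claim}

\begin{proof}
Let $I$ be independent, and let $b_i$ be the number of $\bt\in T$ with $(i,\bt)\in I$. We use $b_i\leq 1+\binom{b_i}{2}$, and sum the bound of Lemma \ref{lemma:pair} over all pairs $\{\bt,\bu\}$. As $M^{d-1}=k^dm$ and $s=k^{3d}$, this gives
\[|I|\leq m+\sum_{i=1}^m\binom{b_i}{2}\leq m+\frac{|T|^2\,4^d\,r\,k^d}{s}\cdot m=\left(1+O\left(\frac1k\right)\right)m\leq 2m.\qedhere\]
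\end{proof}

It remains to adjust the number of boxes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n$ is bounded in terms of $d$, take $n$ disjoint boxes and choose $c$ large. Otherwise, use the construction with $k=\lfloor L(n)/(4d^3)\rfloor$. Then $r\leq L(n)$, and since $T\subset H$, inequality (\ref{eq:r}) gives
$$|\mathcal{B}|=m|T|\leq M^d<k^r\leq(\log n)^{L(n)}=n.$$
Place $\lceil n/|\mathcal{B}|\rceil\leq 2n/|\mathcal{B}|$ copies of $\mathcal{B}$ far from each other, and keep $n$ of the boxes. By Claims \ref{claim:clique} and \ref{claim:independent}, the resulting family has clique number less than $r\leq L(n)$, and independence number at most
\[\frac{2n}{m|T|}\cdot 2m=\frac{4n}{|T|}=O\left(\frac{n}{L(n)^{d-1}}\right).\qedhere\]
\end{proof}

\section{Concluding remarks}

Lemma \ref{lemma:translates} imposes only $(2M)^d<n$ conditions, so the standard method of pessimistic estimators \cite{R88} removes the randomness altogether. Having chosen $\bx_1,\dots,\bx_j$, let $f_j(\bz)$ be the number of $i\leq j$ with $\bz\in\bx_i+H$, and put
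$$\Phi_j=\sum_{\bz\in[2M]^d}k^{f_j(\bz)}.$$
The average of $\Phi_{j+1}$ over all $\bx_{j+1}\in[M]^d$ is at most $(1+k/m)\Phi_j$. If we always pick a point minimizing $\Phi_{j+1}$, then $\Phi_m\leq e^k(2M)^d<k^r$ for large $k$, and so $f_m(\bz)<r$ for every $\bz$. Thus, for fixed $d$, a family as in Theorem \ref{thm:main} can be computed deterministically in time polynomial in $n$.

Our argument does not decide whether the double-logarithmic factors in Theorem \ref{thm:piercing} are necessary. We also do not know whether, for $d\geq 4$, independence number $O(n/L(n)^{d-2})$ can be achieved by triangle-free intersection graphs of boxes, as it is for $d=3$ in \cite{T26}.

\end{document}
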